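\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\mathcal{A}_{\varepsilon}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of absence of Lavrentiev phenomenon]{A short proof of absence of Lavrentiev phenomenon for double phase functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}\v{c}ek, Gwiazda and Skrzeczkowski proved density of smooth compactly supported functions, and absence of the Lavrentiev phenomenon, for a class of functionals with $(p,q)$-growth on Lipschitz domains. We give a short, self-contained proof of their theorem in full generality. A bounded function is set to zero in a boundary layer and mollified at the scale of that layer. Two pointwise inequalities then give convergence: one is a consequence of the Poincar\'e inequality in $L^1$, the other of the monotonicity of slopes of a convex function. No star-shaped decomposition, dilation, partition of unity or convex conjugate is used. The proof applies also to vector-valued maps and to open sets whose complement satisfies a measure density condition.
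\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent The model for the functionals in this paper is the double phase energy
\begin{equation}\label{eq:G}
\mathcal{G}(u,\Omega) := \int_{\Omega} \big( |\nabla u|^p + a(x)\,|\nabla u|^q \big) \diff x
\end{equation}
on a bounded Lipschitz domain $\Omega\subset\R^d$, with $1<p<q<\infty$ and a nonnegative weight $a\in C^{\alpha}(\overline{\Omega})$, $\alpha\in(0,1]$. If $q$ is too far from $p$, the infimum of $\mathcal{G}$ over $u_0+W^{1,p}_0(\Omega)$ can be smaller than its infimum over $u_0+C_c^\infty(\Omega)$. This is the Lavrentiev phenomenon. Bul\'{\i}\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} excluded it for every $u_0\in W^{1,q}(\Omega)$ when
\begin{equation}\label{eq:range}
q\le p+\alpha\max\Big(1,\frac pd\Big).
\end{equation}
They deduced this from a theorem on general integrands $\psi(x,|\nabla u|)$, which also asserts that $C_c^\infty(\Omega)$ is dense in the energy space \cite[Theorem 2.3]{BGS}. Our aim is a simpler proof of that general theorem.

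Let us recall the related results. Examples of the phenomenon for \eqref{eq:G} are due to Zhikov \cite{Zh}, to Esposito, Leonetti and Mingione \cite{ELM}, and to Balci, Diening and Surnachev \cite{BDS}; the last paper covers $q>p+\alpha\max(1,\frac{p-1}{d-1})$. Before \cite{BGS}, its absence was known for $q\le p+\alpha\frac pd$, see \cite{ELM}, and for bounded minimizers when $q\le p+\alpha$, see \cite{CM}. Later work treats anisotropic integrands \cite{BC,BCM}, wider classes of weights \cite{BCDM} and, for Lipschitz boundary data, integrands depending also on $u$ \cite{BBCLM}. Recently H\"ast\"o and Ok \cite{HO} reached the optimal range $q\le p+\alpha\frac{p-1}{d-1}$ for $p>d$, and they also obtained a density theorem in generalized Orlicz spaces. We do not claim any new range of exponents.

Any proof by mollification meets two obstacles. The first is the boundary condition. In \cite[Sections 6.2--6.3]{BGS} the domain is decomposed into pieces that are star-shaped with respect to balls. The function is split by a partition of unity, and each part is dilated before it is mollified. This requires a quantitative shrinking lemma, a convergence lemma for the dilated energy densities, and estimates of the terms produced by the partition. For $p>d$ one can instead use continuity of $u$ to make its support compact, as in \cite{HO}, but continuity is not available for $p\le d$.

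The second obstacle is that Jensen's inequality does not apply to an $x$-dependent integrand. The usual remedy is to compare $\psi$ with the second convex conjugate of its infimum over a small ball, see \cite[Section 6.1]{BGS} and \cite{BBCLM,Ha,HO}. For isotropic integrands it is known that this comparison can be made quickly if one accepts the loss of a constant, see \cite[Lemma 2.2.1]{HH} and \cite[Lemma 2.11]{KZ}.

The main point of this paper is that the first obstacle needs no construction beyond the formula
$$
u^\eps=\eta_\eps*\big(u\,\mathbf{1}_{\{\dist(\cdot,\,\R^d\setminus\Omega)>2\eps\}}\big).
$$
If one cut off first and mollified afterwards at a finer scale, one would have to control $\psi(x,|u|/\eps)$ near the boundary, which is a Hardy-type inequality in the energy space. When the two scales agree, the error of the cut-off is averaged \emph{before} $\psi$ is applied to it. The ordinary Poincar\'e inequality then bounds $|\nabla u^\eps(x)|$ by the mean of $|\nabla u|$ over $B_{4\eps}(x)$, near the boundary just as in the interior (Lemma~\ref{lem:gradient}). From this bound we pass to the energy by averaging one affine inequality (Lemma~\ref{lem:energy}), so no convex minorant has to be constructed. These two short lemmas replace the constructions of \cite[Sections 5--6]{BGS}, and they treat $p\le d$ and $p>d$ together.

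The other ideas are borrowed. The reduction to bounded functions, and the use of $\|u\|_\infty$ to bound the mollified gradient, come from \cite{BGS}. Dominating the energy density of a mollification by averages of the original density goes back to \cite{Zh,ELM}. Lemma~\ref{lem:energy} is a variant of the Jensen-type estimate \cite[Theorem 4.3.2]{HH}, and the affine function in its proof is the one used by Kami\'nska and \.Zyluk to prove \cite[Lemma 2.11]{KZ}. Estimating a function near the boundary by averages of its gradient is familiar from pointwise Hardy inequalities \cite{Haj,KM}, and removing a boundary layer is classical in $W^{1,p}$, see \cite[Section 5.5]{Ev}. Our contribution is to combine the cut-off and the mollification at a single scale in the present setting.

The paper is organized as follows. Section~\ref{sect:main} states the theorem, and Section~\ref{sect:example} checks its hypotheses for \eqref{eq:G}. Section~\ref{sect:spaces} reduces the theorem to the approximation of bounded functions, which is carried out in Section~\ref{sect:proof}. Section~\ref{sect:ext} records what else the same proof gives. The appendix lists the textbook facts that we use and proves a routine lemma on the norm. No result of \cite{BGS} is used.

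\section{Main result}\label{sect:main}

We begin with notation. Until Section~\ref{sect:ext}, $\Omega\subset\R^d$ is a bounded Lipschitz domain. The open ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. The symbol $\fint$ denotes a mean value. We fix $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$, and put $\eta_\eps(x)=\eps^{-d}\eta(x/\eps)$. Functions in $W^{1,1}_0(\Omega)$ and their gradients are extended by zero to $\R^d$.

The theorem concerns functionals
\begin{equation}\label{eq:H}
\mathcal{H}(u,\Omega):=\int_\Omega\psi(x,|\nabla u(x)|)\diff x
\end{equation}
under the following two assumptions.

\begin{Ass}\label{ass:basic}
The function $\psi:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in the first variable. There are exponents $1<p<q<\infty$ and positive constants $C_1,C_2,C_3,\xi_0$ such that, for every $x\in\Omega$:
\begin{enumerate}[label=(A\arabic*)]
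\item\label{A:convex} (convexity) $\psi(x,\cdot)$ is convex and $\psi(x,0)=0$,
\item\label{A:growth} (growth) $\psi(x,\xi)\ge C_1\xi^p$ if $\xi\ge\xi_0$, and $\psi(x,\xi)\le C_2(1+\xi^q)$ if $\xi\ge0$,
\item\label{A:doubling} (doubling) $\psi(x,2\xi)\le C_3\,\psi(x,\xi)$ if $\xi\ge0$.
\end{enumerate}
\end{Ass}

\begin{Ass}\label{ass:balance}
Put $\sigma:=\min(1,\frac dp)$. To each $D>1$ there correspond $M,N>0$ such that
$$
\psi(z,\xi)\le M\,\psi(y,\xi)+N
$$
whenever $y,z\in\Omega$ lie in a common ball of radius $\gamma\in(0,\frac12)$ and $0\le\xi\le D\gamma^{-\sigma}$.
\end{Ass}

Every $\psi$ satisfying \cite[Assumptions 2.1 and 2.2]{BGS} satisfies these conditions; we have only left out requirements that will not be needed. Likewise, the theorem below contains no condition involving $\alpha$, since the only role of \eqref{eq:range} is to guarantee Assumption~\ref{ass:balance} in examples. Note that \ref{A:convex} implies
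\begin{equation}\label{eq:slope}
\psi(x,s)\ge\frac st\,\psi(x,t)\qquad\text{for } 0<t\le s.
\end{equation}
In particular, $\psi(x,\cdot)$ is nondecreasing and is continuous also at $0$.

We can now state the theorem of Bul\'{\i}\v{c}ek, Gwiazda and Skrzeczkowski. The space $W^{1,\psi}_0(\Omega)$ is defined in Section~\ref{sect:spaces}, in the same way as in \cite{BGS}.

\begin{thm}\label{thm:main}
Let $\psi$ satisfy Assumptions~\ref{ass:basic} and~\ref{ass:balance}. Then $C_c^\infty(\Omega)$ is dense in $W^{1,\psi}_0(\Omega)$, and for every $u_0\in W^{1,q}(\Omega)$
\begin{equation}\label{eq:nogap}
\inf_{u\in u_0+W^{1,p}_0(\Omega)}\mathcal{H}(u,\Omega)
=\inf_{u\in u_0+W^{1,q}_0(\Omega)}\mathcal{H}(u,\Omega)
=\inf_{u\in u_0+C_c^\infty(\Omega)}\mathcal{H}(u,\Omega).
\end{equation}
\end{thm}

\section{Example of an integrand satisfying Assumption \ref{ass:balance}}\label{sect:example}

The integrand $\varphi(x,\xi)=\xi^p+a(x)\,\xi^q$ of \eqref{eq:G} clearly satisfies Assumption~\ref{ass:basic}. Condition \eqref{eq:range} says that $\sigma(q-p)\le\alpha$. Let $[a]_\alpha$ be the H\"older seminorm of $a$. For $y,z,\xi$ as in Assumption~\ref{ass:balance},
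$$
\varphi(z,\xi)-\varphi(y,\xi)\le[a]_\alpha\,(2\gamma)^\alpha\,(D\gamma^{-\sigma})^{q-p}\,\xi^p\le 2\,[a]_\alpha\,D^{q-p}\,\varphi(y,\xi).
$$
Hence Theorem~\ref{thm:main} applies to $\mathcal{G}$ in the whole range \eqref{eq:range}, including the endpoint. An example with variable exponents can be found in \cite[Section 3.2]{BGS}.

\section{Musielak--Orlicz--Sobolev spaces}\label{sect:spaces}

This section uses only Assumption~\ref{ass:basic}. For a measurable scalar or vector function $f$ on $\Omega$, let
$$
\varrho(f):=\int_\Omega\psi(x,|f|)\diff x,\qquad \|f\|_\psi:=\inf\{\lambda>0:\varrho(f/\lambda)\le1\},
$$
and let $L^\psi(\Omega)$ be the space where this norm is finite. We set
$$
W^{1,\psi}(\Omega):=\{u\in W^{1,1}(\Omega):\nabla u\in L^\psi(\Omega)\},\qquad W^{1,\psi}_0(\Omega):=W^{1,1}_0(\Omega)\cap W^{1,\psi}(\Omega),
$$
with the norm $\|u\|_1+\|\nabla u\|_\psi$. The following properties are standard. Their proof is given in Appendix~\ref{app:proof}.

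\begin{lem}\label{lem:basic}
Let $\psi$ satisfy Assumption~\ref{ass:basic}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B:space} We have $L^\psi(\Omega)=\{f:\varrho(f)<\infty\}$ and $L^q(\Omega)\subset L^\psi(\Omega)\subset L^p(\Omega)$.
\item\label{B:dom} Let $f\in L^\psi(\Omega)$ and $f_n\to f$ a.e. If $\psi(\cdot,c|f_n|)\le G_n$ a.e., where $c>0$ is fixed and $G_n$ converges in $L^1(\Omega)$, then $\|f_n-f\|_\psi\to0$.
\item\label{B:usc} If $f\in L^\psi(\Omega)$ and $\|f_n-f\|_\psi\to0$, then $\limsup_n\varrho(f_n)\le\varrho(f)$.
\end{enumerate}
\end{lem}

As observed in \cite{BGS}, only bounded functions have to be approximated.

\begin{lem}\label{lem:reduction}
If the closure of $C_c^\infty(\Omega)$ in $W^{1,\psi}_0(\Omega)$ contains $W^{1,\psi}_0(\Omega)\cap L^\infty(\Omega)$, then both conclusions of Theorem~\ref{thm:main} hold.
\end{lem}

\begin{proof}
Let $u\in W^{1,\psi}_0(\Omega)$. The truncations $T_ku=\max(-k,\min(u,k))$ are bounded, belong to $W^{1,1}_0(\Omega)$ and converge to $u$ in $L^1(\Omega)$. Their gradients $\mathbf{1}_{\{|u|<k\}}\nabla u$ converge to $\nabla u$ in $L^\psi(\Omega)$, by \ref{B:dom} with $G_k=\psi(\cdot,|\nabla u|)$. This proves density.

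Each infimum in \eqref{eq:nogap} is at most the next one, because the classes decrease. Conversely, let $u\in u_0+W^{1,p}_0(\Omega)$ have finite energy. Then $u-u_0\in W^{1,\psi}_0(\Omega)$ by \ref{B:space}, so $u-u_0$ is the limit in this space of some $\phi_n\in C_c^\infty(\Omega)$. By \ref{B:usc}, $\limsup_n\mathcal{H}(u_0+\phi_n,\Omega)\le\mathcal{H}(u,\Omega)$. Thus the last infimum is at most the first.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

\subsection{Approximating sequence}
Each boundary point of a bounded Lipschitz domain is the vertex of an exterior cone of fixed height and aperture. Hence there is $\kappa>0$ such that
\begin{equation}\label{eq:thick}
|B_r(z)\setminus\Omega|\ge\kappa\,|B_r|\qquad\text{for all } z\in\partial\Omega,\ 0<r<1.
\end{equation}
Nothing else about $\partial\Omega$ will be used.

\begin{Def}[Mollification with cut-off]\label{def:approx}
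Let $\delta(x):=\dist(x,\R^d\setminus\Omega)$ and $0<\eps<\frac18$. For $u\in W^{1,1}_0(\Omega)$ and $f\in L^1(\R^d)$ we put
$$
u^\eps:=\eta_\eps*\big(u\,\mathbf{1}_{\{\delta>2\eps\}}\big),\qquad\qquad \Av f(x):=\fint_{B_{4\eps}(x)}f(y)\diff y.
$$
\end{Def}

The function $u^\eps$ is smooth and vanishes outside the compact set $\{\delta\ge\eps\}$, so $u^\eps\in C_c^\infty(\Omega)$. If $\delta(x)>3\eps$, the indicator equals $1$ in a neighborhood of $\overline{B_\eps(x)}$. Therefore
\begin{equation}\label{eq:interior}
u^\eps=\eta_\eps*u\quad\text{and}\quad\nabla u^\eps=\eta_\eps*\nabla u\qquad\text{in }\{\delta>3\eps\}.
\end{equation}

\subsection{Two pointwise estimates}
The first estimate does not involve $\psi$.

\begin{lem}\label{lem:gradient}
There is $K=K(d,\kappa,\eta)>0$ such that every $u\in W^{1,1}_0(\Omega)\cap L^\infty(\Omega)$ satisfies
$$
|\nabla u^\eps|\le K\min\big(\eps^{-1}\|u\|_\infty,\ \Av|\nabla u|\big)\qquad\text{in }\Omega.
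$$
\end{lem}

\begin{proof}
Fix $x\in\Omega$ and write $Q=B_{4\eps}(x)$. Constants $C$ depend only on $d$, $\kappa$ and $\eta$. Differentiating the kernel, we get
\begin{equation}\label{eq:kernel}
|\nabla u^\eps(x)|\le\big(|\nabla\eta_\eps|*|u|\big)(x)\le\frac C\eps\fint_Q|u|\diff y,
\end{equation}
which gives the first bound. If $\delta(x)>3\eps$, the second bound follows from \eqref{eq:interior} and $\eta_\eps\le C\eps^{-d}$.

If $\delta(x)\le3\eps$, then $Q$ contains a ball $B_\eps(z)$ with $z\in\partial\Omega$. By \eqref{eq:thick}, $u$ vanishes on a subset of $Q$ of measure at least $4^{-d}\kappa|Q|$. Let $\bar u$ be the mean of $u$ over $Q$. On that subset $|u-\bar u|=|\bar u|$, so $4^{-d}\kappa\,|\bar u|\le\fint_Q|u-\bar u|\diff y$. The Poincar\'e inequality now yields
$$
\fint_Q|u|\diff y\le\Big(1+\frac{4^d}{\kappa}\Big)\fint_Q|u-\bar u|\diff y\le C\eps\fint_Q|\nabla u|\diff y,
$$
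and the second bound follows from \eqref{eq:kernel}.
\end{proof}

The second estimate turns this into a bound on the energy density.

\begin{lem}\label{lem:energy}
Let $u\in W^{1,\psi}_0(\Omega)\cap L^\infty(\Omega)$, and let $g\in L^1(\R^d)$ equal $\psi(\cdot,|\nabla u|)$ in $\Omega$ and $0$ elsewhere. There are $M,N>0$, independent of $\eps$, such that
$$
\psi\Big(x,\frac{|\nabla u^\eps(x)|}{2K}\Big)\le M\,\Av g(x)+N\qquad\text{for all }x\in\Omega.
$$
\end{lem}

\begin{proof}
Take $M,N$ from Assumption~\ref{ass:balance} with $D:=2+2\|u\|_\infty+|B_1|^{-1/p}\|\nabla u\|_p$, which is finite by \ref{B:space}. Fix $x\in\Omega$ and put
$$
\gamma:=4\eps,\qquad t:=\frac{|\nabla u^\eps(x)|}{2K},\qquad m:=\frac{\psi(x,t)-N}{M}.
$$
We must show that $m\le\Av g(x)$, so we may assume $m>0$, and hence $t>0$. Lemma~\ref{lem:gradient} and H\"older's inequality give
$$
t\le\min\big(2\|u\|_\infty\,\gamma^{-1},\ |B_\gamma|^{-1/p}\,\|\nabla u\|_p\big)\le D\gamma^{-\sigma}.
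$$
Thus $\psi(y,t)\ge m$ for all $y\in B_\gamma(x)\cap\Omega$, by Assumption~\ref{ass:balance}. It follows that
\begin{equation}\label{eq:affine}
g(y)\ge m\,\Big(\frac{|\nabla u(y)|}{t}-1\Big)\qquad\text{for }y\in B_\gamma(x).
\end{equation}
Indeed, if $|\nabla u(y)|\le t$, the right-hand side is nonpositive. Otherwise $y\in\Omega$, and \eqref{eq:slope} gives $g(y)\ge\psi(y,t)\,|\nabla u(y)|/t\ge m\,|\nabla u(y)|/t$.

By Lemma~\ref{lem:gradient}, the mean of $|\nabla u|$ over $B_\gamma(x)$ is at least $2t$. Averaging \eqref{eq:affine} over this ball, we obtain $\Av g(x)\ge m$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in W^{1,\psi}_0(\Omega)\cap L^\infty(\Omega)$ and let $\eps\to0$ along a sequence. Every point of $\Omega$ eventually lies in $\{\delta>3\eps\}$, so \eqref{eq:interior} shows that $u^\eps\to u$ and $\nabla u^\eps\to\nabla u$ a.e.\ in $\Omega$. Since $|u^\eps|\le\|u\|_\infty$, we have $\|u^\eps-u\|_1\to0$. Since $\Av g\to g$ in $L^1(\R^d)$, Lemma~\ref{lem:energy} and \ref{B:dom} give $\|\nabla u^\eps-\nabla u\|_\psi\to0$. As $u^\eps\in C_c^\infty(\Omega)$, Lemma~\ref{lem:reduction} completes the proof.
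\end{proof}

\section{Extension of Theorem \ref{thm:main} to vector-valued maps and rough domains}\label{sect:ext}

The argument also proves the vectorial result \cite[Theorem 7.2]{BGS}, for more general domains and boundary data. Matrices carry the Euclidean norm.

\begin{thm}\label{thm:ext}
Let $\Omega\subset\R^d$ be a bounded open set satisfying \eqref{eq:thick}, and let $\psi$ satisfy Assumptions~\ref{ass:basic} and~\ref{ass:balance}. Then $C_c^\infty(\Omega;\R^n)$ is dense in $W^{1,\psi}_0(\Omega;\R^n)$, and \eqref{eq:nogap} holds for $\R^n$-valued maps and every $u_0\in W^{1,\psi}(\Omega;\R^n)$.
\end{thm}

\begin{proof}
The boundary entered the proof only through \eqref{eq:thick}, and the datum only through $\nabla u_0\in L^\psi(\Omega)$. For vector-valued maps we truncate each component in Lemma~\ref{lem:reduction}. Then still $|\nabla T_ku|\le|\nabla u|$ and $\nabla T_ku\to\nabla u$ a.e. Section~\ref{sect:proof} applies as written, with $K$ allowed to depend on $n$.
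\end{proof}

For density, some condition on the boundary is necessary. Let $p>d\ge2$, $\psi(x,\xi)=\xi^p$ and $\Omega=B_1\setminus\{0\}$. The function $1-|x|$ belongs to $W^{1,\psi}_0(\Omega)$, because cutting it off in $B_r$ changes it by $O(r^{d-1})$ in $W^{1,1}$. By Morrey's inequality, however, every limit of functions from $C_c^\infty(\Omega)$ in $W^{1,\psi}(\Omega)$ has a continuous representative that vanishes at the origin.

\appendix
\section{Supplementary material}

\subsection{Standard facts}
Apart from H\"older's inequality, dominated convergence and the exterior cone property, the proof uses the following textbook facts, see e.g.\ \cite{Ev,EG}.
\begin{enumerate}[label=(C\arabic*)]
\item If $u\in W^{1,1}_0(\Omega)$, its zero extension lies in $W^{1,1}(\R^d)$, and the gradient of the extension is the zero extension of $\nabla u$. Moreover, $T_ku\in W^{1,1}_0(\Omega)$ and $\nabla T_ku=\mathbf{1}_{\{|u|<k\}}\nabla u$ a.e.
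\item (Poincar\'e inequality) If $Q$ is a ball of radius $r$ and $u\in W^{1,1}(Q)$ has mean $\bar u$, then $\int_Q|u-\bar u|\diff y\le C(d)\,r\int_Q|\nabla u|\diff y$.
\item If $f\in L^1(\R^d)$, then $\eta_\eps*f\to f$ a.e.\ and $\Av f\to f$ in $L^1(\R^d)$ as $\eps\to0$.
\end{enumerate}

\subsection{Proof of Lemma \ref{lem:basic}}\label{app:proof}
\begin{proof}
By monotonicity and repeated use of \ref{A:doubling}, for each $\Lambda>0$ there is $C(\Lambda)$ such that
\begin{equation}\label{eq:sum}
\psi\big(x,\Lambda(s+t)\big)\le C(\Lambda)\,\big(\psi(x,s)+\psi(x,t)\big)\qquad\text{for }x\in\Omega,\ s,t\ge0.
\end{equation}

For \ref{B:space}, note that $\varrho(f/\lambda)\le\varrho(f)/\lambda$ for $\lambda\ge1$ by \eqref{eq:slope}. Hence $\varrho(f)<\infty$ implies $\|f\|_\psi<\infty$. The converse follows from \eqref{eq:sum}, and the inclusions follow from \ref{A:growth} and $|\Omega|<\infty$.

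For \ref{B:dom}, fix $\lambda>0$ and put $F_n:=\psi(\cdot,|f_n-f|/\lambda)$. Then $F_n\to0$ a.e. By \eqref{eq:sum}, $F_n\le H_n:=C\,(G_n+\psi(\cdot,|f|))$ with $C$ independent of $n$. The sequence $H_n$ has a limit $H\ge0$ in $L^1(\Omega)$, and
$$
0\le F_n\le\min(F_n,H)+|H_n-H|.
$$
Dominated convergence gives $\int_\Omega F_n\diff x\to0$, so $\|f_n-f\|_\psi\le\lambda$ for large $n$.

For \ref{B:usc}, fix $\lambda\in(0,1)$. For large $n$ we have $\varrho((f_n-f)/\lambda)\le1$. Convexity of $\varrho$ and \eqref{eq:sum} then give
$$
\varrho(f_n)\le(1-\lambda)\,\varrho(f)+\lambda\,\varrho\Big(f+\frac{f_n-f}{\lambda}\Big)\le\varrho(f)+\lambda\,C(1)\,\big(\varrho(f)+1\big).
$$
It remains to let $n\to\infty$ and then $\lambda\to0$.
\end{proof}

\end{document}
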